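\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cdim}{\operatorname{Cdim}}
\newcommand{\ubd}{\overline{\dim}_B}

\begin{document}

\title[Conformal box and packing dimensions of carpets]{Conformal box and packing dimensions of Bedford--McMullen carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
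The conformal box dimension of a metric space is the infimum of the upper box dimensions of its quasisymmetric images.
For Bedford--McMullen carpets it was known when it vanishes (Mackay, 2011) and when the fibres are uniform (Binder--Hakobyan--Li, 2025).
We compute it for every non-self-similar carpet, together with the conformal packing dimension.
If no row is empty or full, the answer is determined by the zero of Tsukamoto's weighted topological entropy at a negative exponent.
Full rows create a second obstruction, which combines horizontal and vertical crossings at different scales.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Conformal dimensions of carpets}

This paper determines how far the box and packing dimensions of a self-affine carpet can be lowered by a quasisymmetric change of metric.
We recall the problem here and state the answer in \S\ref{subsection: main}.

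Let $X$ be a compact subset of the plane, equipped with the maximum norm $|\cdot|$.
A metric $d$ on $X$, compatible with the topology, is \textbf{quasisymmetric} if there is a homeomorphism $\eta:[0,\infty)\to[0,\infty)$ such that
\[ \frac{d(z,z')}{d(z,z'')}\leq \eta\left(\frac{|z-z'|}{|z-z''|}\right) \qquad (z\neq z''). \]
The \textbf{conformal box dimension} is
\[ \Cdim_B X=\inf\left\{\ubd (X,d)\ \middle|\ d \text{ is a quasisymmetric metric on } X\right\}, \]
where $\ubd$ is the upper box dimension.
The conformal Hausdorff, packing and Assouad dimensions are defined in the same way, and
\[ \Cdim_H X\leq \Cdim_P X\leq \Cdim_B X\leq \Cdim_A X. \]
These invariants go back to Pansu \cite{Pansu}; see \cite{Tyson} for a recent survey.
Eriksson-Bique \cite{EB} showed that the two extreme terms agree for quasi-self-similar spaces.
The simplest invariant sets of expanding maps that fall outside his theorem are the following.

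Let $a>b\geq 2$ be integers, $A=\{0,\dots,a-1\}$ and $B=\{0,\dots,b-1\}$.
Take $R\subset A\times B$ with $|R|\geq 2$.
The \textbf{Bedford--McMullen carpet} is
\[ X=\left\{\left(\sum_{i=1}^\infty \frac{x_i}{a^i},\sum_{i=1}^\infty \frac{y_i}{b^i}\right)\ \middle|\ (x_i,y_i)\in R \text{ for all } i\right\}. \]
For $j\in B$ let $t(j)$ be the number of $i\in A$ with $(i,j)\in R$.
The row $j$ is \textbf{empty} if $t(j)=0$ and \textbf{full} if $t(j)=a$.
We write $R'$ for the set of nonempty rows, and put
\[ m=|R'|,\qquad k=\text{the number of full rows},\qquad w=\log_a b\in(0,1). \]
Bedford \cite{Bedford} and McMullen \cite{McMullen} proved
\[ \dim_H X=\log_b\sum_{j\in R'}t(j)^w,\qquad \dim_B X=w\log_b|R|+(1-w)\log_b m. \]
For the conformal Assouad dimension there is a dichotomy.

\begin{theorem}[Mackay \cite{Mackay}]\label{theorem: Mackay}
If $m<b$ and $k=0$ then $\Cdim_A X=0$. Otherwise
\[ \Cdim_A X=\dim_A X=\log_b m+\log_a\max_j t(j). \]
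\end{theorem}

Binder--Hakobyan--Li \cite{BHL} proved that all the conformal dimensions equal $\dim_H X$ when $t$ is constant on $B$.
The same holds when every row is empty or full, since $X$ is then a product with an interval (Bishop--Tyson \cite{BT}).
Both are cases of uniform fibres, meaning that $t$ is constant on $R'$.
Binder--Hakobyan--Li point out that it is unknown whether Mackay's dichotomy persists for non-uniform fibres; they phrase this for $\Cdim_H$.
Fraser--Tyson \cite{FT} study $\Cdim_B$ and discuss carpets in their Example 6.4.
To our knowledge, no nonzero value of $\Cdim_B$ or $\Cdim_P$ has been found for a carpet with non-uniform fibres.

\begin{question}\label{question: main}
What are the conformal box and packing dimensions of a Bedford--McMullen carpet? Is each of them either zero or equal to $\dim_B X$?
\end{question}

\subsection{Weighted entropy at a negative exponent}\label{subsection: main}

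Our starting point is Tsukamoto's definition \cite{Tsukamoto} of the weighted topological entropy of Feng--Huang \cite{FH}.
(For subshifts it is essentially due to Barral--Feng \cite{BF}.)
One covers the base of a factor map, counts the sets needed above each member of the cover, raises each count to a power $u\in[0,1]$, and adds.
For the projection of a carpet to the vertical axis, the growth rate of this two-level sum is
\begin{equation}\label{eq: weighted entropy}
 h^u=\log\sum_{j\in R'}t(j)^u ,
\end{equation}
and $\dim_H X=h^w/\log b$.
We use \eqref{eq: weighted entropy} as the definition of $h^u$ for all real $u$.

Here is the reason why negative exponents appear.
Cut the carpet into thin horizontal strips, and suppose that the strip $v$ contains $M(v)$ small squares.
If no row is empty, a quasisymmetric metric has to give the strips heights $\rho(v)$ whose sum is not too small.
The least value of $\sum_v M(v)\rho(v)^p$ under the condition $\sum_v\rho(v)=1$ is
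\[ \Big(\sum_v M(v)^{-1/(p-1)}\Big)^{-(p-1)} . \]
This is a two-level sum with a negative exponent.
Box dimension requires a single choice of heights that works at all scales, and we will see that the exponent which then matters is $-w/(p-1)$.

When $m=b$, we define for a probability vector $q=(q_j)_{j\in B}$
\[ H(q)=-\sum_j q_j\log q_j,\qquad \tau(q)=\sum_j q_j\log t(j). \]
The following theorem answers Question \ref{question: main}.

\begin{theorem}[\textbf{Conformal box and packing dimensions}]\label{theorem: main}
For every Bedford--McMullen carpet $\Cdim_P X=\Cdim_B X$. The common value is as follows.
\begin{enumerate}
\item[(1)] If $m<b$ and $k=0$, it is $0$.
\item[(2)] If $m<b$ and $k\geq 1$, it is $1+w\log_b k+(1-w)\log_b m$.
\item[(3)] If $m=b$ and $k=0$, it is
\[ 1+\inf_{H(q)>0}\frac{w\tau(q)}{H(q)}. \]
This equals $1$ if $\min_j t(j)=1$. Otherwise it is the unique $p>1$ with
\[ h^{-w/(p-1)}=0,\quad\text{that is,}\quad \sum_{j\in B}t(j)^{-w/(p-1)}=1 . \]
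\item[(4)] If $m=b$ and $k\geq 1$, it is
\[ 1+\inf_{H(q)>0}\max\left\{\frac{w\tau(q)}{H(q)},\ \frac{w(1-w)\log|R|+w^2\log k}{w\log b+(1-w)H(q)}\right\}. \]
\end{enumerate}
\end{theorem}

Case (1) follows from Theorem \ref{theorem: Mackay} and is listed for completeness.
The second ratio in (4) comes from crossing the carpet horizontally at one scale, and then crossing each of the squares involved vertically at finer scales.

\begin{corollary}\label{corollary: minimal}
We have $\Cdim_B X=\dim_B X$ if and only if $t$ is constant on $B$ or every row is empty or full.
In particular, if the fibres are not uniform and $\Cdim_A X\neq 0$, then $1\leq \Cdim_B X<\dim_B X$.
\end{corollary}

\begin{proof}
In case (1), $\dim_B X>0$.
In case (2), the difference $\dim_B X-\Cdim_B X$ is $w\log_b(|R|/ka)$, and it vanishes exactly when every nonempty row is full.
In cases (3) and (4), $\dim_B X=1+\log_a(|R|/b)$.
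If $t$ is constant then $w\tau(q)/H(q)\geq\log_a(|R|/b)$ for all $q$, so equality holds.
If $t$ is not constant, take the uniform vector $q$.
The first ratio is $b^{-1}\sum_j\log_a t(j)<\log_a(|R|/b)$.
The second ratio, when present, is $\log_a(|R|/b)-w^2\log_b(|R|/ka)$, and $|R|>ka$.
\end{proof}

\begin{example}
We list the row counts as $t=(t(0),\dots,t(b-1))$.

(i) Let $a=8$, $b=2$, $t=(2,4)$. By case (3),
\[ \Cdim_B X=1+\frac{1}{3\log_2\frac{1+\sqrt5}{2}}\approx 1.480 . \]
This is smaller than $\dim_H X\approx 1.510$.

(ii) Let $a=4$, $b=2$, $t=(4,1)$.
The uniform vector minimizes the second ratio in case (4), and the first ratio is only $1/2$ there. Hence
\[ \Cdim_B X=1+\tfrac14\log_2 5\approx 1.580 . \]
The expressions in cases (2) and (3), which account for horizontal and vertical crossings separately, would give only $3/2$ and $1$.

(iii) Let $a=16$, $b=4$, $t=(16,1,1,0)$. By case (2) and Theorem \ref{theorem: Mackay},
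\[ \Cdim_H X\leq \log_4 6<\Cdim_B X=1+\tfrac12\log_4 3<\Cdim_A X=1+\log_4 3 . \]
So the three conformal dimensions of a self-affine set can be pairwise different, in contrast with \cite{EB}.
\end{example}

We do not compute $\Cdim_H X$ in this paper. Our argument also leaves the following open.

\begin{problem}
For which carpets is the infimum defining $\Cdim_B X$ attained?
\end{problem}

We close the introduction with the sources of the method.
The lower bound follows the pattern of Tsukamoto's version of Misiurewicz's argument \cite{Tsukamoto}: a weighted sum over strips is normalized to a measure, and entropy inequalities are read off from it.
Here the weights come from an arbitrary quasisymmetric metric.
The comparison of the scales $N$ and $N/w$ is adapted from Kenyon--Peres \cite{KP}.
Vertical stacks of rectangles were used for uniform fibres in \cite{BHL}.
For the upper bound, we deform the vertical axis by a doubling measure, as Tukia \cite{Tukia} did on the line.
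We then pass to a metric by taking an infimum over chains, as in Keith--Laakso \cite{KL} and Carrasco Piaggio \cite{CP}.
Distorting a metric only at scales where the set has gaps is also the strategy of Rossi--Suomala \cite{RS} for fractal percolation.

\section{Approximate squares}\label{section: squares}

This section expresses box dimension through sums over approximate squares and proves two crossing inequalities.
The letters $C$ and $c$ denote positive constants which do not depend on the points, words or scales under consideration.
We put
\[ \ell=1/w,\qquad N'=\lceil wN\rceil,\qquad N^+=\lfloor \ell N\rfloor . \]
Note that $(N^+)'=N$ and $a^{-1}b^{-N}<a^{-N'}\leq b^{-N}$.

For $v\in B^N$ let $I(v)\subset[0,1]$ be the corresponding closed $b$-adic interval.
Take $v\in (R')^N$ and $u\in A^{N'}$ with $(u_i,v_i)\in R$ for $i\leq N'$.
The \textbf{square} $Q(u,v)$ of level $N$ is the set of points of $X$ having a coding in which $(x_i)$ begins with $u$ and $(y_i)$ begins with $v$.
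It lies in a grid rectangle of size $a^{-N'}\times b^{-N}$.
Since $|R|\geq 2$,
\[ c\,b^{-N}\leq \diam Q(u,v)\leq b^{-N}. \]
The number of squares over $v$ is
\[ M(v)=\prod_{i\leq N'}t(v_i). \]

Let $d$ be a quasisymmetric metric on $X$, and write $\diam_d$ for its diameter.
For $E\subset F\subset X$ with $\diam E>0$ we have \cite[Proposition 10.8]{Heinonen}
\begin{equation}\label{eq: distortion}
 \frac{1}{2\eta(\diam F/\diam E)}\leq\frac{\diam_d E}{\diam_d F}\leq \eta\left(\frac{2\diam E}{\diam F}\right).
\end{equation}
The same holds with the two metrics exchanged and a different $\eta$ \cite[Proposition 10.6]{Heinonen}.
By \eqref{eq: distortion}, descending a fixed number of levels halves the $d$-diameter of a square.
So there is $\lambda<1$ with
\begin{equation}\label{eq: decay}
 \diam_d Q\leq C\lambda^N \qquad (Q\text{ of level }N).
\end{equation}
We define
\[ E_N(p)=\sum_{Q\text{ of level }N}(\diam_d Q)^p,\qquad D(v)=\frac{1}{M(v)}\sum_u\diam_d Q(u,v). \]
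For $p\geq 1$, convexity gives
\begin{equation}\label{eq: two-level sum}
 E_N(p)\geq\sum_{v\in(R')^N}M(v)D(v)^p .
\end{equation}

\begin{lemma}\label{lemma: energy}
If $p>\ubd(X,d)$ then $\sum_N E_N(p)<\infty$.
\end{lemma}

\begin{proof}
Let $U\subset X$ have $\diam_d U\leq r$.
Consider the squares of all levels which meet $U$ and have $d$-diameter in $(r/2,r]$.
Any two of them satisfy $\diam_d(Q_1\cup Q_2)\leq 3r$.
By \eqref{eq: distortion} with the metrics exchanged,
\[ \diam(Q_1\cup Q_2)\leq C\min(\diam Q_1,\diam Q_2). \]
Thus their levels differ by a bounded amount, and they lie within a bounded number of diameters of one another.
Hence there are at most $C$ of them.

Choose $p_0$ with $\ubd(X,d)<p_0<p$.
It follows that at most $Cr^{-p_0}$ squares have $d$-diameter in $(r/2,r]$.
Summing over dyadic $r$ proves the lemma.
\end{proof}

\begin{lemma}\label{lemma: crossing}
Let $N\geq 2$.
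\begin{enumerate}
\item[(1)] If $m=b$, then for every $v\in B^N$
\[ D(v)\leq C\sum_{\tilde v\in B^{N^+-N}}D(v\tilde v). \]
\item[(2)] If $v\in (R')^{N^+}$ and the first $N$ letters of $v$ are full rows, then $D(v)\geq c\,a^{-N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_1,\dots,Q_n$ be squares of the same level such that consecutive grid rectangles intersect.
By \eqref{eq: distortion}, $\diam_d(Q_i\cup Q_{i+1})\leq C\diam_d Q_i$. Therefore
\begin{equation}\label{eq: chain}
 \diam_d(Q_1\cup\dots\cup Q_n)\leq C\sum_i\diam_d Q_i .
\end{equation}

(1) Since $(N^+)'=N$, the squares over $v\tilde v$ are indexed by the words $u\in A^N$ with $(u_i,v_i)\in R$ for $i\leq N$.
This set of words does not depend on $\tilde v$.
Fix such a word $u$, and let $\bar u$ be its prefix of length $N'$.
As $\tilde v$ varies, the squares $Q(u,v\tilde v)$ form a vertical stack inside $Q(\bar u,v)$.
Their union projects onto $I(v)$, so it has diameter $b^{-N}$.
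By \eqref{eq: distortion} and \eqref{eq: chain},
\[ \diam_d Q(\bar u,v)\leq C\sum_{\tilde v}\diam_d Q(u,v\tilde v). \]
Every prefix $\bar u$ has the same number of extensions $u$. Averaging over $u$ gives (1).

(2) The $a^N$ squares over $v$ form a horizontal chain whose union has diameter at least $1/2$.
Such a set has $d$-diameter at least $c$, and we apply \eqref{eq: chain}.
\end{proof}

\begin{lemma}\label{lemma: packing}
$\Cdim_P X=\Cdim_B X$.
\end{lemma}

\begin{proof}
Only $\geq$ needs proof.
Let $p>\dim_P(X,d)$.
Then $X$ is a countable union of closed sets whose upper box dimension with respect to $d$ is less than $p$.
By Baire's theorem one of them has interior in $X$.
It therefore contains $g(X)$ for some composition $g$ of the affine contractions defining $X$.
Since $g$ is bi-Lipschitz, $d(g(\cdot),g(\cdot))$ is a quasisymmetric metric on $X$, and its upper box dimension is less than $p$.
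\end{proof}

Finally we reformulate cases (3) and (4).
Let $\kappa_*$ denote the infimum that appears there.
For $k\geq 1$ put
\[ \sigma(\kappa)=\log|R|+\frac{\log k-\kappa\log a}{\ell-1}. \]
For $H(q)>0$, the two ratios in Theorem \ref{theorem: main} are at most $\kappa$ exactly when, respectively,
\begin{equation}\label{eq: feasible}
 \ell\kappa H(q)\geq\tau(q),\qquad \ell\kappa H(q)\geq\sigma(\kappa).
\end{equation}
(Multiply the second inequality by $w(1-w)$.)
When $k=0$, the second inequality is omitted from \eqref{eq: feasible}.

\begin{lemma}\label{lemma: calculus}
Let $m=b$ and $\kappa>0$.
\begin{enumerate}
\item[(1)] If some probability vector $q$ satisfies \eqref{eq: feasible}, then $\kappa\geq\kappa_*$.
\item[(2)] The two descriptions of the dimension in case (3) of Theorem \ref{theorem: main} agree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear if $H(q)>0$.
Otherwise $\tau(q)=0$, and we replace $q$ by its mixture with the uniform vector in proportion $\varepsilon$.
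Then $\tau=O(\varepsilon)$ and $H\geq c\,\varepsilon\log(1/\varepsilon)$, so the first ratio tends to $0$ with $\varepsilon$.
The second ratio is continuous in $q$.

(2) The Gibbs inequality gives $h^u=\max_q\left(H(q)+u\tau(q)\right)$.
So the first inequality of \eqref{eq: feasible} has a solution exactly when $h^{-w/\kappa}\geq 0$.
If $\min t=1$, this holds for all $\kappa>0$.
Otherwise $h^{-w/\kappa}$ increases continuously and strictly from $-\infty$ to $\log b$.
\end{proof}

\section{Proof of the lower bound}\label{section: lower}

Here we show that no quasisymmetric metric goes below the value in Theorem \ref{theorem: main}.

\begin{proposition}\label{prop: lower}
Let $d$ be a quasisymmetric metric on $X$.
In case (2) we have $\ubd(X,d)\geq 1+w\log_b k+(1-w)\log_b m$.
In cases (3) and (4) we have $\ubd(X,d)\geq 1+\kappa_*$.
\end{proposition}

\begin{proof}
Take an integer $N_0\geq 2+2/(\ell-1)$ and define $N_{n+1}=N_n^+$.
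Since $N_{n+1}\geq\ell N_n-1$, we have
\begin{equation}\label{eq: growth}
 N_n-N_0\geq(\ell^n-1)N_0/2 .
\end{equation}

\begin{claim}
In cases (2), (3) and (4), $\ubd(X,d)\geq 1$.
\end{claim}

\begin{proof}
If $k\geq 1$ then $X$ contains a segment, which is connected. So let $m=b$.
Suppose $\ubd(X,d)<p<1$.
Lemma \ref{lemma: energy} and \eqref{eq: decay} give $E_N(1)\leq C\lambda^{(1-p)N}$.
On the other hand, iterating Lemma \ref{lemma: crossing} (1) gives
\[ E_{N_n}(1)\geq\sum_{v\in B^{N_n}}D(v)\geq c\,C^{-n}. \]
These two bounds contradict \eqref{eq: growth} for large $n$.
\end{proof}

Fix $p=1+\kappa>\ubd(X,d)$.
Then $\kappa>0$, and $E_N(p)$ is bounded in $N$.
In the rest of this proof the constants do not depend on $N_0$.

In case (2), we restrict the sum \eqref{eq: two-level sum} at level $N_1$ to words beginning with $N_0$ full rows.
By Lemma \ref{lemma: crossing} (2),
\[ E_{N_1}(p)\geq c\,k^{N_0}m^{N_1-N_0}a^{-\kappa N_0}. \]
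Letting $N_0\to\infty$ gives $\kappa\log a\geq\log k+(\ell-1)\log m$, which is the required bound.

From now on $m=b$. We will find $q$ satisfying \eqref{eq: feasible}.
Set
\[ Z=\sum_{v\in B^{N_1}}D(v)^p\prod_{i\leq N_1}t(v_i),\qquad \sigma_0=\frac{\log Z}{N_1-N_0}. \]
If $k\geq 1$, Lemma \ref{lemma: crossing} (2) gives $Z\geq c\,k^{N_0}|R|^{N_1-N_0}a^{-\kappa N_0}$. Hence
\begin{equation}\label{eq: seed}
 \liminf_{N_0\to\infty}\sigma_0\geq\sigma(\kappa)\qquad (k\geq 1).
\end{equation}

We define a probability measure $\nu$ on $B^{\mathbb N}$.
For $v\in B^{N_1}$ let
\[ \nu(v)=\frac{1}{Z}D(v)^p\prod_{i\leq N_1}t(v_i). \]
For $n\geq 1$, $v\in B^{N_n}$ and $\tilde v\in B^{N_{n+1}-N_n}$ let
\[ \nu(v\tilde v)=\nu(v)\,\frac{D(v\tilde v)}{\sum_{\hat v}D(v\hat v)}, \]
where $\hat v$ runs over $B^{N_{n+1}-N_n}$.
For $n\geq 1$, let $q_n$ be the average of the distributions of the $i$-th letter under $\nu$ over $N_1<i\leq N_{n+1}$.
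Let $q_0$ be arbitrary.

\begin{claim}\label{claim: recursion}
For all $n\geq 1$
\[ \ell\kappa H(q_n)\geq\lambda_n\sigma_0+(1-\lambda_n)\tau(q_{n-1})-\varepsilon_n , \]
where
\[ \lambda_n=\frac{N_1-N_0}{N_n-N_0},\qquad \varepsilon_n=\frac{Cn}{N_n-N_0}. \]
\end{claim}

\begin{proof}
Let $v\in B^{N_{n+1}}$, and let $\bar v$ be its prefix of length $N_1$.
Applying Lemma \ref{lemma: crossing} (1) $n$ times, we get
\[ D(v)\geq C^{-n}D(\bar v)\,\frac{\nu(v)}{\nu(\bar v)} . \]
We also have $M(v)=\prod_{i\leq N_n}t(v_i)$. So \eqref{eq: two-level sum} yields
\[ E_{N_{n+1}}(p)\geq C^{-pn}Z\sum_v\nu(v)\left(\frac{\nu(v)}{\nu(\bar v)}\right)^{\kappa}\prod_{N_1<i\leq N_n}t(v_i). \]
We take logarithms and use Jensen's inequality.
The mean of $-\log(\nu(v)/\nu(\bar v))$ is the conditional entropy of $v$ given $\bar v$.
By subadditivity and concavity of entropy, it is at most $(N_{n+1}-N_1)H(q_n)$.
The mean of the logarithm of the last product is $(N_n-N_1)\tau(q_{n-1})$.
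Since $E_{N_{n+1}}(p)$ is bounded,
\[ \kappa(N_{n+1}-N_1)H(q_n)\geq\log Z+(N_n-N_1)\tau(q_{n-1})-Cn . \]
Now use $N_{n+1}-N_1\leq\ell(N_n-N_0)+1$ and divide by $N_n-N_0$.
\end{proof}

Let $\varepsilon>0$.
By \eqref{eq: growth}, for all sufficiently large $N_0$ we have $\varepsilon_n\leq\varepsilon$ for every $n$.
Fix such an $N_0$.
Note that $\lambda_1=1$, and that $\lambda_n\to 0$ and $\varepsilon_n\to 0$.

\begin{claim}\label{claim: good generation}
There is $n\geq 1$ with $\ell\kappa H(q_n)\geq\max\{\sigma_0,\tau(q_n)\}-\varepsilon$.
\end{claim}

\begin{proof}
Write $\xi_n=\ell\kappa H(q_n)$, and suppose that there is no such $n$.
Claim \ref{claim: recursion} gives $\xi_1\geq\sigma_0-\varepsilon$.
Whenever $\xi_n\geq\sigma_0-\varepsilon$, our assumption forces
\[ \tau(q_n)>\xi_n+\varepsilon\geq\sigma_0 , \]
and then Claim \ref{claim: recursion} gives $\xi_{n+1}\geq\sigma_0-\varepsilon$.
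So the displayed inequalities hold for all $n$.
Using Claim \ref{claim: recursion} once more,
\[ \xi_{n+1}\geq\xi_n+\varepsilon-\lambda_{n+1}\left(\log a+|\sigma_0|\right)-\varepsilon_{n+1}. \]
Thus $\xi_n\to\infty$. This is impossible because $H\leq\log b$.
\end{proof}

Let $\varepsilon\to 0$ and $N_0\to\infty$, and take a limit point $q$ of the vectors given by Claim \ref{claim: good generation}.
It satisfies the first inequality of \eqref{eq: feasible}.
If $k\geq 1$, it satisfies the second one by \eqref{eq: seed}.
Lemma \ref{lemma: calculus} (1) gives $\kappa\geq\kappa_*$.
Since $p>\ubd(X,d)$ was arbitrary, the proposition follows.
\end{proof}

\section{Metrics from measures on the vertical axis}\label{section: metric}

This section builds quasisymmetric metrics in which the diameter of $Q(u,v)$ is governed by the mass of $I(v)$.
The horizontal structure of $X$ at scale $b^{-s}$ depends on the letters $y_i$ with $i$ near $ws$.
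We redistribute mass at that scale only when those letters guarantee a horizontal gap.

A letter $j\in B$ is \textbf{ordinary} if $0<j<b-1$ and there is $i\in A$ such that none of $(i,j-1)$, $(i,j)$, $(i,j+1)$ belongs to $R$.
The other letters are \textbf{special}, and $S$ denotes the set of them.
In particular $0,b-1\in S$.

Fix $s_0$ such that $2\leq s'\leq s-1$ for all $s>s_0$, where $s'=\lceil ws\rceil$.
Given a word or sequence $(y_i)$ in $B$, we call a time $s\geq 1$ \textbf{blocked} if either
\begin{itemize}
\item $s\leq s_0$, or
\item $s>s_0$, $k\geq 1$, and both $y_{s'-1}$ and $y_{s'}$ are special.
\end{itemize}
Otherwise $s$ is \textbf{free}.
The state of $s$ depends only on $y_1,\dots,y_{s-1}$.

Suppose we are given a nonempty set $\mathscr G$ of ordinary letters and a number $0<\delta<1/b$.
We choose the letters $y_1,y_2,\dots$ at random as follows.
\begin{itemize}
\item At a blocked time, every letter has probability $1/b$.
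\item At a free time, every letter outside $\mathscr G$ has probability $\delta$, and the letters of $\mathscr G$ share the rest equally.
\end{itemize}
All these probabilities lie in $[\delta,1-\delta]$.
Let $\rho$ be the distribution of $\sum_i y_ib^{-i}$.
It has no atoms, and $\rho(v):=\rho(I(v))$ is the product of the probabilities along $v$.
Set
\[ W_N(p)=\sum_{v\in(R')^N}M(v)\rho(v)^p . \]

\begin{proposition}\label{prop: metric}
There is a quasisymmetric metric $d$ on $X$ such that $\diam_d Q(u,v)\leq C\rho(v)$ for all squares.
If $p>0$ and $\sum_N W_N(p)<\infty$, then $\ubd(X,d)\leq p$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\delta$.

\begin{claim}\label{claim: doubling}
If $I(v)$ and $I(\tilde v)$ are adjacent intervals of the same level, then $\rho(v)\leq C\rho(\tilde v)$.
\end{claim}

\begin{proof}
Let $i$ be the first position where the words differ.
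After position $i$, one word consists of the letter $b-1$ and the other of the letter $0$.
Both letters are special.
So a time $s>i$ has the same state for the two words unless $i\in\{s'-1,s'\}$, which happens for at most $2\ell+2$ values of $s$.
In either state, $0$ and $b-1$ have equal probabilities, because neither belongs to $\mathscr G$.
Thus the two products differ in at most $2\ell+3$ factors.
\end{proof}

For $y\in[0,1]$ and $r\geq 0$ put $\varphi(y,r)=\rho([y-r,y+r])$.
An interval in $[0,1]$ of length comparable to $b^{-N}$ is covered by boundedly many intervals of level $N$, and it contains one of level $N+O(1)$.
Hence Claim \ref{claim: doubling} and the bounds on the probabilities imply the following, for $y,\tilde y\in[0,1]$, any fixed $K\geq 1$, and some $\gamma_1,\gamma_2>0$:
\begin{align}
 &c\rho(v)\leq\varphi(y,b^{-N})\leq C\rho(v) &&(y\in I(v),\ v\in B^N), \label{eq: phi1}\\
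 &\varphi(\tilde y,Kr)\leq C_K\,\varphi(y,r) &&(|y-\tilde y|\leq Kr), \label{eq: phi2}\\
 &\rho([y,\tilde y])\geq c\,\varphi(y,r) &&(|y-\tilde y|\geq r), \label{eq: phi3}\\
 &c\,(\tilde r/r)^{\gamma_1}\leq\frac{\varphi(y,\tilde r)}{\varphi(y,r)}\leq C(\tilde r/r)^{\gamma_2} &&(0<\tilde r\leq r\leq 1). \label{eq: phi4}
\end{align}
Here $[y,\tilde y]$ is the interval between the two points, in either order.

For $z\in X$ we abbreviate $\varphi(z,r)=\varphi(y,r)$, where $y$ is the second coordinate of $z$. Define
\[ \theta(z,\tilde z)=\varphi(z,|z-\tilde z|)+\varphi(\tilde z,|z-\tilde z|). \]
The \textbf{length} of a chain $z_0,\dots,z_n$ in $X$ is $\sum_i\theta(z_{i-1},z_i)$.
Let $d(z,\tilde z)$ be the infimum of the lengths of chains from $z$ to $\tilde z$.
Clearly $d\leq\theta$, and our task is to prove $d\geq c\,\theta$.

The quantity $\theta(z,\tilde z)$ is at least the mass of the interval between the heights of $z$ and $\tilde z$.
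So \eqref{eq: phi3} gives:
\begin{equation}\label{eq: vertical}
 \parbox{0.8\textwidth}{if a chain contains a point whose height differs from that of $z_0$ by at least $r$, then its length is at least $c\,\varphi(z_0,r)$.}
\end{equation}
Put $\Lambda=2a^2$.

\begin{claim}\label{claim: gap}
Suppose that $s$ is free for some coding of $z_0$.
Then every chain with $|z_n-z_0|>\Lambda b^{-s}$ has length at least $c\,\varphi(z_0,b^{-s})$.
\end{claim}

\begin{proof}
Let $(y_i)$ be the vertical part of the coding.
By \eqref{eq: vertical}, we may assume that the chain stays in the open horizontal strip of half-height $b^{-s}$ around $z_0$.
We show that, in this strip, $X$ misses a periodic family of open vertical bands of width at least $a^{-1}b^{-s}$ and period at most $a^2b^{-s}$.

Suppose $k\geq 1$. Then $y_i$ is ordinary for some $i\in\{s'-1,s'\}$.
Any coding of a point of $X$ in the strip has its $i$-th vertical letter in $\{y_i-1,y_i,y_i+1\}$.
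These three rows miss a common column, so one value of $x_i$ is excluded.
This gives bands of width $a^{-i}$ and period $a^{-(i-1)}$.

Suppose $k=0$, and let $i=s'\leq s-1$.
The strip meets at most two intervals $I(v)$, $I(\tilde v)$ of level $i$.
Choose a column $i_1$ missing from the row $v_{i-1}$ and a column $i_2$ missing from the row $\tilde v_i$.
No point of $X$ in the strip has a coding with $(x_{i-1},x_i)=(i_1,i_2)$.
This gives bands of width $a^{-i}$ and period $a^{-(i-2)}$.

The chain moves horizontally by more than two periods, so one of its steps jumps over a band.
That step has size at least $a^{-1}b^{-s}$ and starts in the strip.
By \eqref{eq: phi2} it contributes at least $c\,\varphi(z_0,b^{-s})$.
\end{proof}

\begin{claim}\label{claim: chain}
$d\geq c\,\theta$.
\end{claim}

\begin{proof}
Take a chain $z_0,\dots,z_n$ with $r=|z_n-z_0|>0$.
Let $N$ be the least integer with $\Lambda b^{-N}\leq r/2$, and put $\Phi=\varphi(z_0,b^{-N})$.
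By \eqref{eq: phi2}, $\theta(z_0,z_n)\leq C\Phi$.
We need to show that the length of the chain is at least $c\,\Phi$.
By \eqref{eq: vertical} and \eqref{eq: phi2}, we may assume that all heights are within $b^{-N}$ of the height of $z_0$, and that all steps have size less than $b^{-N}$.

Choose a coding for each $z_i$.
Let $s_i$ be its first free time after $N$, and put $r_i=b^{-s_i}$.
If there is no such time, put $s_i=\infty$ and $r_i=0$.
The times strictly between $N$ and $s_i$ are blocked, so each of them multiplies the mass by $1/b$.
The time $s_i$ multiplies it by at least $\delta$.
Together with \eqref{eq: phi1} and \eqref{eq: phi2}, this gives
\begin{equation}\label{eq: linear}
 \varphi(z_i,\zeta)\geq c\,\Phi b^N\zeta\qquad(r_i\leq\zeta\leq b^{-N}).
\end{equation}

We cut the chain into pieces, starting from $z_0$.
A piece which starts at $z_i$ ends at the first later point $z_j$ with $|z_j-z_i|>\Lambda r_i$, and the next piece starts there.
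We show that every completed piece has length at least $c\,\Phi b^N|z_j-z_i|$.
Let $\zeta=|z_j-z_{j-1}|>0$ be the size of its last step.
\begin{itemize}
\item If $\zeta\leq\Lambda r_i$, then $r_i>0$ and $|z_j-z_i|\leq 2\Lambda r_i$.
By Claim \ref{claim: gap} and \eqref{eq: linear}, the piece has length at least $c\,\Phi b^Nr_i$.
\item If $\zeta>\Lambda r_i$, then $|z_{j-1}-z_i|<\zeta$ and $|z_j-z_i|\leq 2\zeta$.
By \eqref{eq: phi2} and \eqref{eq: linear}, the last step alone contributes at least $\varphi(z_{j-1},\zeta)\geq c\,\Phi b^N\zeta$.
\end{itemize}
The unfinished piece at the end has displacement at most $\Lambda b^{-N}\leq r/2$.
So the displacements of the completed pieces add up to at least $r/2$.
The total length is therefore at least $c\,\Phi b^Nr/2\geq c\,\Phi$.
\end{proof}

We have shown that $d$ is a metric and that $d(z,\tilde z)$ is comparable to $\varphi(z,|z-\tilde z|)$.
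By \eqref{eq: phi4}, $d$ induces the usual topology and is quasisymmetric.
By \eqref{eq: phi1}, $\diam_d Q(u,v)\leq C\rho(v)$.

Finally let $0<\varepsilon<1$.
Along each coding, stop at the first level where $\rho(v)\leq\varepsilon$. At that level $\rho(v)\geq\delta\varepsilon$.
The squares obtained in this way cover $X$ and have $d$-diameter at most $C\varepsilon$.
Their number is at most $(\delta\varepsilon)^{-p}\sum_NW_N(p)$.
This proves the last assertion.
\end{proof}

\section{Completion of the proof}\label{section: completion}

It remains to choose $\mathscr G$ and $\delta$ so that the two-level sums $W_N(p)$ decay.
To make special letters rare, we first pass to an iterate.

Read words of length $L$ as integers in base $a$ or $b$.
Then the data $(a^L,b^L,R^L)$ define the same carpet $X$, with the same $w$.
The numbers $m$, $k$, $|R|$ are raised to the power $L$, and the row $j_1\dots j_L$ has $t(j_1)\cdots t(j_L)$ cells.

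\begin{lemma}\label{lemma: special}
Suppose that, for some $i<L$, the row $j_i$ is not full and the tail $j_{i+1}\dots j_L$ is neither $0\dots0$ nor $(b-1)\dots(b-1)$.
Then $j_1\dots j_L$ is an ordinary letter of the $L$-th iterate.
If $k\geq 1$, the $L$-th iterate has at most $2Lb\,k^L$ special letters.
\end{lemma}

\begin{proof}
The word has both a predecessor and a successor, and they share its first $i$ letters.
So all three rows miss every column whose $i$-th digit is absent from the row $j_i$.
It follows that a special word consists of some full rows, then one arbitrary letter, and then a possibly empty constant tail of $0$'s or of $(b-1)$'s.
This gives the count.
\end{proof}

\begin{proposition}\label{prop: upper}
If $p$ is larger than the value stated in Theorem \ref{theorem: main}, then $\Cdim_B X\leq p$.
\end{proposition}

\begin{proof}
If $k=b$, then $X$ is the unit square, and the stated value is at least $2$ because of the first ratio.
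So we assume $k<b$. Put $\kappa=p-1$.

We choose $\mathscr G$ in the $L$-th iterate, for large $L$.
\begin{itemize}
\item In cases (1) and (2), let $j_*$ be an empty row.
Let $\mathscr G$ consist of a single word beginning with the three letters $j_*,0,b-1$.
It is an empty row of the iterate.
\item In cases (3) and (4), let $j_*$ be a row which is not full.
Since $\kappa>\kappa_*$, there is $q$ with $H(q)>0$ for which \eqref{eq: feasible} holds with strict inequalities.
Take probability vectors $q^{(L)}\to q$ with entries in $(L-3)^{-1}\mathbb Z$.
Let $\mathscr G$ consist of the words which begin with $j_*,0,b-1$ and whose remaining letters have frequencies $q^{(L)}$.
\end{itemize}
By Lemma \ref{lemma: special}, all elements of $\mathscr G$ are ordinary.
In cases (3) and (4), Stirling's formula gives
\[ H_*:=\log|\mathscr G|=LH(q)+o(L),\qquad \tau_*:=\max_{j\in\mathscr G}\log t(j)=L\tau(q)+o(L). \]

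We fix a large $L$, and \emph{from now on $a,b,R,t,m,S$ refer to the $L$-th iterate}.
By the last display and Lemma \ref{lemma: special}, we can arrange the following.
In case (2),
\begin{equation}\label{eq: margin2}
 w\log|S|+(1-w)\log m-\kappa\log b\leq-2 .
\end{equation}
In cases (3) and (4),
\begin{equation}\label{eq: margin3}
 w\tau_*-\kappa H_*\leq-2 .
\end{equation}
In case (4), moreover,
\begin{gather}
 w(1-w)\log|R|+w^2\log|S|-\kappa\left(w\log b+(1-w)H_*\right)\leq-2, \label{eq: margin4}\\
 \Delta:=\log\frac{|R|}{a|S|}\geq 0 . \label{eq: Delta}
\end{gather}
The last inequality is available because the original carpet has $|R|>ka$ in case (4).

By Proposition \ref{prop: metric}, it suffices to find $\delta$ for which $W_N(p)$ decays exponentially.

Suppose first that $k=0$, so that every time after $s_0$ is free.
In case (1), $W_N(p)\leq C(|R|\delta^p)^N$.
In case (3),
\[ W_N(p)\leq C\left(e^{\tau_*-\kappa H_*}+|R|\delta^p\right)^{wN}\left(e^{-\kappa H_*}+b\delta^p\right)^{(1-w)N}. \]
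A small $\delta$ works in both cases, in the second one by \eqref{eq: margin3}.

Now suppose $k\geq 1$.
Below, $C$ does not depend on $\delta$ or $N$.
Given $v\in(R')^N$, we attach one of four labels to each time $s\leq N$, as in the table.
The product $M(v)\rho(v)^p$ has one factor for each $s$.
The table also gives an upper bound for the sum of this factor over the letters $v_s$ allowed by the label.
\[
\begin{array}{c|l|c|c}
\text{label} & \text{meaning} & s\leq N' & s>N'\\ \hline
1 & s\text{ blocked},\ v_s\in S & |S|\,a\,b^{-p} & m\,b^{-p}\\
2 & s\text{ blocked},\ v_s\notin S & |R|\,b^{-p} & m\,b^{-p}\\
3 & s\text{ free},\ v_s\in\mathscr G & e^{\tau_*-\kappa H_*} & e^{-\kappa H_*}\\
4 & s\text{ free},\ v_s\notin\mathscr G & |R|\,\delta^p & |R|\,\delta^p
\end{array}
\]
Label 3 does not occur in case (2).
The words with a given labelling contribute to $W_N(p)$ at most the product $\Pi$ of the corresponding entries.
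There are at most $4^N$ labellings, and $\log 4<2$.
So it is enough to show, for small $\delta$ and every labelling that occurs,
\begin{equation}\label{eq: goal}
 \log\Pi\leq-2N+C .
\end{equation}

Let $\beta$ and $\beta'$ be the numbers of blocked times up to $N$ and up to $N'$.
Let $n_1$ be the number of times up to $N'$ with label 1, and let $n_4$ be the number of times up to $N$ with label 4.
Clearly
\begin{equation}\label{eq: trivial counts}
 n_1\leq\beta'\leq\min(\beta,N').
\end{equation}

\begin{claim}\label{claim: count}
$\beta\leq\ell(n_1+n_4)+s_0$.
\end{claim}

\begin{proof}
Consider a maximal run of $r$ special letters in $v_1\dots v_{N'}$.
A time $s>s_0$ is blocked by this run only if $s'$ is one of $r-1$ consecutive integers.
There are at most $\ell(r-1)+1\leq\ell r$ such times.
So $\beta-s_0$ is at most $\ell$ times the number of special letters in $v_1\dots v_{N'}$.
Each special letter has label 1 or 4, because the letters of $\mathscr G$ are ordinary.
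\end{proof}

In case (2) we have $\beta=N-n_4$.
Claim \ref{claim: count} then gives $n_1\geq wN-C(n_4+1)$.
So all but $C(n_4+1)$ of the times up to $N'$ have label 1.
Using $w\log a=\log b$, we obtain
\[ \log\Pi\leq N\left(w\log|S|+(1-w)\log m-\kappa\log b\right)+(C+p\log\delta)n_4+C . \]
For small $\delta$, this and \eqref{eq: margin2} give \eqref{eq: goal}.

In case (4) we have $m=b$.
There are $N-\beta-n_4$ times with label 3, and at most $N'-\beta'$ of them are at most $N'$.
Multiplying the entries of the table, we find
\begin{align*}
 \log\Pi\leq{}&\beta'\log\frac{|R|}{b}-n_1\Delta-\kappa\beta\log b\\
 &+(N'-\beta')\tau_*-\kappa(N-\beta)H_*+(C+p\log\delta)n_4 .
\end{align*}
By Claim \ref{claim: count} and \eqref{eq: Delta}, $n_1\Delta\geq w\beta\Delta-C(n_4+1)$. Hence
\begin{equation}\label{eq: affine}
 \log\Pi\leq N\,F\!\left(\frac{\beta}{N},\frac{\beta'}{N}\right)+(C+p\log\delta)n_4+C ,
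\end{equation}
where $F$ is the affine function
\[ F(x,x')=x'\log\frac{|R|}{b}-wx\Delta-\kappa x\log b+(w-x')\tau_*-\kappa(1-x)H_* . \]
By \eqref{eq: trivial counts} and Claim \ref{claim: count}, the point $(\beta/N,\beta'/N)$ lies within distance $C(n_4+1)/N$ of the triangle
\[ \left\{(x,x')\ \middle|\ x'\leq x\leq\ell x',\ x'\leq w\right\}. \]
Its vertices are $(0,0)$, $(w,w)$ and $(1,w)$.
The value $F(0,0)$ is the left-hand side of \eqref{eq: margin3}.
Since $w\log a=\log b$, the value $F(w,w)$ is the left-hand side of \eqref{eq: margin4}.
Finally
\[ F(1,w)-F(w,w)=-(1-w)\left(w\Delta+\kappa(\log b-H_*)\right)\leq 0 . \]
So $F\leq-2$ on the triangle, and \eqref{eq: affine} gives
\[ \log\Pi\leq-2N+(C+p\log\delta)n_4+C . \]
This is \eqref{eq: goal} once $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
Propositions \ref{prop: lower} and \ref{prop: upper} determine $\Cdim_B X$ in all four cases.
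Lemma \ref{lemma: calculus} (2) gives the description by weighted entropy in case (3).
Lemma \ref{lemma: packing} gives the same value for $\Cdim_P X$.
\end{proof}

\begin{remark}
The vertices $(0,0)$ and $(w,w)$ of the triangle match the two inequalities of \eqref{eq: feasible}.
At the first vertex no time is blocked, and only vertical crossings matter.
At the second, exactly the times up to $wN$ are blocked.
This is the situation of Claim \ref{claim: recursion} with $n=1$: a horizontal crossing at level $N_1$, followed by vertical crossings at level $N_2$.
\end{remark}

\end{document}
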